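\documentclass{article}
\usepackage{latexsym,amssymb,amsmath}
\newcommand{\Hom}{{\rm Hom}}
\newcommand{\End}{{\rm End}}
\newcommand{\Tr}{{\rm Tr}}
\newcommand{\Res}{{\rm Res}}
\newcommand{\cyc}{\langle\phi\rangle}

\begin{document}

\title{On the classification of simple endotrivial modules}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the simple endotrivial modules in characteristic $p$ of all
finite groups of $p$-rank at least two, apart from finitely many modules
of sporadic groups whose status was already in doubt. In particular, we
finish the classification for groups of Lie type, and find that exactly
five simple groups with cyclic Sylow $p$-subgroups give rise to examples.
\end{abstract}

\section{Introduction}

Let $k$ be an algebraically closed field of characteristic $p>0$, and let
$G$ be a finite group of $p$-rank at least $2$. A finite-dimensional
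$kG$-module $V$ is endotrivial if $\End_k(V)$ is the direct sum of $k$ and
a projective module. Our concern is to find the simple modules with this
property.

\medskip
Robinson \cite{rob} proved that a faithful simple endotrivial $kG$-module
either is induced from a $1$-dimensional module of a strongly $p$-embedded
subgroup, or remains simple on a quasi-simple normal subgroup $L$.
Lassueur, Malle and Schulte \cite{lms} and Lassueur and Malle \cite{lm}
then showed that $L$ has $p$-rank at most $2$. For quasi-simple groups of
$p$-rank $2$ they settled the prime $2$, the defining characteristic, the
alternating, linear and unitary groups, and the exceptional groups apart
from one situation in each of the types $E_6$, ${}^2E_6$ and $E_7$. Their
results on sporadic groups were extended by Craven \cite{craven}, who left
a short list of undecided modules.

\medskip
Two problems involving infinitely many groups remained. One is to deal
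with the symplectic and orthogonal groups and the three exceptional types.
The other is to return from $L$ to $G$: when $p$ divides $[G:L]$, a module
which is endotrivial for $L$ need not be so for $G$, and $L$ may even have
cyclic Sylow $p$-subgroups. We solve both problems. If $V$ is a faithful
simple endotrivial $kG$-module which is not induced in the way just
described, we will prove that one of the following holds.

\medskip
\noindent i) $O^{p'}(G)=L$, and $L$ belongs to an explicit list. For odd
$p$ in non-defining characteristic, the only symplectic or orthogonal
group to be added to the list is ${\rm Sp}_8(2)$, with $p=5$. The types
$E_6$, ${}^2E_6$ and $E_7$ do not occur.

\medskip
\noindent ii) $p=2$, $O^{2'}(G)=3.M_{10}$ and $\dim V=9$.

\medskip
\noindent iii) $O^{p'}(G)=L\cyc$, where $\phi$ is a field automorphism of
order $p$, and $V|_L$ is the reduction of one of the seven cuspidal
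unipotent characters in the table below. All seven do occur.

\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{c|c|c|c|c}
$p$ & $L$ & $q$ & degree & number\\ \hline
$5$ & ${}^2B_2(q)$ & $2^5$ & $124$ & $2$\\
$5$ & ${\rm Sp}_4(q)$ & $2^5$ & $\frac12q(q-1)^2$ & $1$\\
$7$ & $G_2(q)$ & $2^7$ & $\frac16q(q-1)^2(q^2-q+1)$ & $1$\\
$7$ & ${}^2G_2(q)$ & $3^7$ & $\frac{27}{2}(q-1)(q+82)$ & $2$\\
$13$ & ${}^2F_4(q)$ & $2^{13}$ & $\frac1{12}q^2(q-1)^2(q^2-q+1)$ & $1$\\
 & & & ${}\times(q+129)^2(q^2+129q+129)$ &
\end{tabular}
\end{center}

As far as we know, the examples in iii) have not been noticed before.
One consequence of the theorem is that a simple endotrivial module of any
finite group of $p$-rank at least $3$ is monomial. The proof depends on the
classification of finite simple groups.

\section{Preliminaries and reductions}

We begin by listing the results on endotrivial modules which we will use.
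We count the Tits group among the sporadic groups.

\medskip
\noindent {\bf (A)} (\cite{rob}, Theorem and Lemma 2.) Let $G$ have
$p$-rank at least $2$, and let $V$ be a faithful simple endotrivial
$kG$-module. Then either $A=O_{p'}(G)$ is Abelian, $C_G(A)=A$ and $V$ is
induced from a $1$-dimensional module of a strongly $p$-embedded subgroup,
or $G$ has a quasi-simple normal subgroup $L$ of order divisible by $p$
such that $V|_L$ is simple. In the second case $C_G(L)=Z(G)$, and this is a
$p'$-group.

\medskip
\noindent {\bf (B)} (\cite{lms}, Theorems 1.3 and 3.7, Lemma 2.1.) An
endotrivial module of any finite group $G$ lifts to characteristic $0$, and
for odd $p$ its dimension is $\pm1$ modulo $|G|_p$. If the Sylow
$p$-subgroups are cyclic and the Brauer tree of the principal block has
more than one edge, then each non-exceptional character at an end of that
tree reduces to a simple endotrivial module.

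\medskip
\noindent {\bf (C)} (\cite{lms}, Sections 4--6, especially Theorems 5.2 and
6.7; \cite{lm}, Theorem 1.1 and Sections 3--5.) Let $L$ be quasi-simple
with non-cyclic Sylow $p$-subgroups, and suppose that $L$ has a faithful
simple endotrivial module $U$. Then $L$ has $p$-rank $2$, and one of the
following holds.
\begin{itemize}
\item[a)] $p=2$, and either $L=L_2(q)$ with $7\le q\equiv3\pmod4$ and
$\dim U=(q-1)/2$, or $L=3.A_6$ and $\dim U\in\{3,9\}$.
\item[b)] $p=3$, and $L$ is $2.L_3(4)$, $4_1.L_3(4)$, $4_2.L_3(4)$, or
$U_3(q)$ with $2<q\equiv2,5\pmod9$.
\item[c)] $(L,p)$ is $(F_4(2),5)$, $(2.F_4(2),5)$ or $(2.F_4(2),7)$.
\item[d)] $p$ is odd, and $L/Z(L)$ is sporadic or is $A_n$ with
$2p\le n<3p$.
\item[e)] $p$ is odd, and for some $q$ prime to $p$, either $L/Z(L)$ is a
simple group $B_n(q)$, $C_n(q)$ ($n\ge2$), $D_n(q)$ or ${}^2D_n(q)$
($n\ge4$), or $L$ is a quotient of the simply connected group $E_6(q)$,
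${}^2E_6(q)$ or $E_7(q)$.
\end{itemize}

\noindent {\bf (D)} (Dade \cite{dade}; Carlson and Th\'evenaz \cite{ct1}.)
The indecomposable endotrivial modules of an Abelian $p$-group are the
modules $\Omega^nk$. For $p$ odd, an endotrivial module of a non-cyclic
$p$-group is determined up to projective summands by its restrictions to
the elementary Abelian subgroups of order $p^2$.

\medskip
Let $S$ be a Sylow $p$-subgroup of $G$. We call an indecomposable
$kG$-module $X$ \emph{Sylow-trivial} if $X|_S$ is the sum of $k$ and a free
module. For each $p$-subgroup $Q\ne1$, the group $N_G(Q)$ then acts on the
$1$-dimensional Tate cohomology group $\hat H^0(Q,X)$ by a character
$\lambda_Q$. The use of these characters comes from \cite{balmer},
\cite{ct2} and \cite{grodal}. We need only the following part of that
theory.

\medskip
\noindent {\bf Lemma 1:} \emph{The character $\lambda_S$ determines $X$. If
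$1\ne Q\le S$, then $\lambda_Q$ and $\lambda_S$ agree on
$N_G(Q)\cap N_G(S)$.}

\medskip
\noindent {\bf Proof:} The module $X$ is the Green correspondent of
$\lambda_S$. Restriction from $\hat H^0(S,X)$ to $\hat H^0(Q,X)$ is an
isomorphism which commutes with the action of $N_G(Q)\cap N_G(S)$.

\medskip
In the next two lemmas, ${\bf G}$ is a simple simply connected algebraic
group, and $G={\bf G}^F$ is quasi-simple of one of the types in (C)e). We
assume that $p$ is odd, that $p\nmid q$, and that $G/Z(G)$ has $p$-rank $2$.
Let $d$ be the order of $q$ modulo $p$. By the order formulae, $p$ is good
for ${\bf G}$ and does not divide $|Z({\bf G})|$, a Sylow $\Phi_d$-torus
${\bf S}$ has order polynomial $\Phi_d^2$, and $S=O_p({\bf S}^F)$ is a Sylow
$p$-subgroup of $G$. Moreover $N_G(S)=N_G({\bf S})$ by
\cite[Theorem 5.14]{malle}. For the exceptional types, either $d=4$, or
$d=6$ and $G=E_6(q)$, or $d=3$ and $G={}^2E_6(q)$.

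\medskip
A calculation of the Sylow-trivial modules of all groups of Lie type, by
Carlson, Grodal, Mazza and Nakano, is announced in \cite{grodal}. The case
needed here has a short proof.

\medskip
\noindent {\bf Lemma 2:} \emph{The only Sylow-trivial $kG$-module is $k$,
unless $(G,p)=({\rm Sp}_8(2),5)$. In that case there is at most one other.}

\medskip
\noindent {\bf Proof:} Put ${\bf M}=C_{\bf G}({\bf S})$, and take roots with
respect to an $F$-stable maximal torus ${\bf T}$ of ${\bf M}$. Let
${\cal F}$ consist of the Levi subgroups $C_{\bf G}({\bf R})\ne{\bf M}$, where
${\bf R}$ is an $F$-stable subtorus of ${\bf S}$ with order polynomial
$\Phi_d$. The rational cocharacter space of ${\bf S}$ is a plane over the
$d$-th cyclotomic field, and the subtori ${\bf R}$ correspond to its lines.
Every ${\mathbb Q}$-linear form on this plane is the trace of a form which is
linear over the cyclotomic field, so vanishes on a line. Hence every root of
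${\bf G}$ is a root of some member of ${\cal F}$. Also
$N_G({\bf S})/{\bf M}^F$ acts faithfully on the plane as a reflection group
(\cite{bm}, \cite{ls}). Thus $N_G({\bf S})$ is generated by the groups
$N_{{\bf L}^F}({\bf S})$ with ${\bf L}\in{\cal F}$.

\medskip
Let $X$ be Sylow-trivial. For ${\bf L}=C_{\bf G}({\bf R})\in{\cal F}$, let
$\lambda_{\bf L}$ be the restriction to ${\bf L}^F$ of $\lambda_Q$, where
$Q=O_p({\bf R}^F)\ne1$. It agrees with $\lambda_S$ on
$N_{{\bf L}^F}({\bf S})$, so the characters $\lambda_{\bf L}$ determine $X$.

\medskip
The simply connected group $[{\bf L},{\bf L}]$ is a direct product of
subgroups ${\bf J}$, each the product of an $F$-orbit of simple factors.
Suppose that ${\bf J}\not\le{\bf M}$. Then ${\bf S}$ acts non-trivially on
${\bf J}$, so $p$ divides $|{\bf J}^F|$. Therefore ${\bf J}^F$ is perfect,
unless $q=2$ and either $p=3$, or $p=5$ and ${\bf J}^F={\rm Sp}_4(2)$. When
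$q=2$ our groups have $3$-rank at least $3$. In the other case $G$ is
${\rm Sp}_8(2)$ or ${\rm Sp}_{10}(2)$, and the latter does not arise, since
its groups $[{\bf L},{\bf L}]^F$ are ${\rm Sp}_6(2)$ and
${\rm SL}_2(4)\times{\rm SL}_2(2)$. For ${\rm Sp}_8(2)$, the groups
${\bf L}^F$ are copies of $5\times{\rm SL}_2(4)$ and two conjugate copies of
$5\times{\rm Sp}_4(2)$. This allows at most two choices for the family
$(\lambda_{\bf L})$, and we now exclude this case.

\medskip
Suppose next that ${\bf J}\le{\bf M}$, so that ${\bf J}$ is normal in
${\bf M}$. As the root system is irreducible, some root $\alpha$ outside
${\bf M}$ is not orthogonal to the roots of ${\bf J}$. In a member of
${\cal F}$ having $\alpha$ as a root, ${\bf J}$ lies in a factor
${\bf J}_1\not\le{\bf M}$. Since ${\bf J}_1^F$ is perfect, $\lambda_S$ is
trivial on ${\bf J}^F$.

\medskip
Thus each $\lambda_{\bf L}$ is trivial on $[{\bf L},{\bf L}]^F$. The coroots
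span the cocharacter group $Y$ of ${\bf T}$, and
${\bf T}^F\cong Y/(F-1)Y$, so the groups
$({\bf T}\cap[{\bf L},{\bf L}])^F$ generate ${\bf T}^F$. Hence $\lambda_S$ is
trivial on ${\bf T}^F$. As ${\bf L}^F={\bf T}^F[{\bf L},{\bf L}]^F$, every
$\lambda_{\bf L}$ is trivial, and $X\cong k$.

\medskip
Duality was used in \cite[Corollary 2.3]{lm} to eliminate certain
candidates. Together with Lemma 2, it disposes of all but one of the groups
now under consideration.

\medskip
\noindent {\bf Lemma 3:} \emph{There is no non-trivial simple endotrivial
$kG$-module, unless $(G,p)=({\rm Sp}_8(2),5)$. In that case there is exactly
one, and it has dimension $51$.}

\medskip
\noindent {\bf Proof:} Let $V$ be such a module. By (D), $V\cong\Omega^nX$
with $X$ Sylow-trivial. As $S$ is not cyclic, $V$ can be self-dual only if
$n=0$.

\medskip
Suppose that $(G,p)\ne({\rm Sp}_8(2),5)$. Then $X=k$ and $n\ne0$. The
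$n$-th Heller translate of the trivial lattice lifts $V$. Its character
$\chi$ is irreducible, is not real, lies in the principal block, and has
the value $(-1)^n$ on all $p$-singular elements. Since $p$ is good and prime
to $|Z({\bf G})|$, the unipotent characters form a basic set for the
unipotent blocks \cite{geck}. So $\chi-\bar\chi$ agrees on $p$-regular
elements with a linear combination $\eta$ of unipotent characters. As
$\chi-\bar\chi$ vanishes elsewhere,
$$\langle\chi-\bar\chi,\eta\rangle=\langle\chi-\bar\chi,\chi-\bar\chi\rangle=2.$$
Hence $\chi$ is a non-real unipotent character.

\medskip
We now use the known character fields and degrees of unipotent characters
(\cite[4.5]{gm}, \cite[13.9]{carter}). In the classical types they are all
rational. In the other three types, the non-real ones are those in the
Harish-Chandra series of $E_6[\theta^{\pm1}]$, ${}^2E_6[\theta^{\pm1}]$ and
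$E_7[\pm\xi]$. Their degree polynomials are divisible by $\Phi_4$, so
$d\ne4$. The degree of $E_6[\theta^{\pm1}]$ is
$\frac13q^7\Phi_1^6\Phi_2^4\Phi_4^2\Phi_5\Phi_8$, which is $3$ modulo
$\Phi_6$. On replacing $q$ by $-q$, we see that the degree of
${}^2E_6[\theta^{\pm1}]$ is $\pm3$ modulo $\Phi_3$. Since $p\ge7$ when
$d\in\{3,6\}$, this contradicts (B).

\medskip
Now let $(G,p)=({\rm Sp}_8(2),5)$. By \cite{atlas}, all characters of $G$
are real, and the irreducible degrees up to $136$ are $1,35,51,85,119,135$.
All simple modules are therefore self-dual. So $n=0$, and Lemma 2 gives
uniqueness.

\medskip
For existence, induce the character of order $2$ of the stabilizer of a
quadratic form of plus type. The result has degree $136$ and no trivial
constituent, so it is $\chi_{51}+\chi_{85}$. These two characters lie in
blocks of defect $2$ and $1$. Hence each is afforded by a trivial source
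lattice, and takes non-negative integer values on $5$-elements. The
reduction $V$ of the first lattice is self-dual with $\End_{kG}(V)=k$. Any
simple submodule of $V$ is also a quotient, so $V$ is simple.

\medskip
There are two classes of elements of order $5$, and they fix $6$ and $1$
forms of plus type respectively. The values of $\chi_{85}$ on them are
multiples of $5$, and are not both zero because $25\nmid85$. They are
therefore $5$ and $0$, and $\chi_{51}$ has the value $1$ on both classes.
Thus the permutation module $V|_S$ is the sum of $k$ and a free module, and
$V$ is endotrivial.

\medskip
We turn to components with cyclic Sylow $p$-subgroups.

\medskip
\noindent {\bf Lemma 4:} \emph{Let $p$ be odd, and let $F_0$ be a Steinberg
endomorphism of a simple simply connected group ${\bf G}$ in characteristic
different from $p$. Suppose that $L={\bf G}^{F_0^p}$ has non-trivial cyclic
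Sylow $p$-subgroups. Let $\phi$ be the automorphism of $L$ induced by $F_0$,
and put $H=L\rtimes\cyc$ and $L_0=C_L(\phi)={\bf G}^{F_0}$. Then the number
of simple endotrivial $kH$-modules, including $k$, is at most
$|\Hom(L_0,k^\times)|$.}

\medskip
\noindent {\bf Proof:} A Sylow $p$-subgroup $S$ of $H$ is non-cyclic and has
a cyclic subgroup of index $p$. So it has a unique elementary Abelian
subgroup $E$ of order $p^2$. By (D), every simple endotrivial module is a
Heller translate of a Sylow-trivial one. Suppose that $V$ and
$V'\cong\Omega^jV$ are both simple and endotrivial, with $j\ge0$. The space
of stable homomorphisms from $V'$ to $V$ is $\hat H^j(H,k)$, which is
non-zero because $\cyc$ is a retract of $H$. Hence $V'\cong V$. It is
therefore enough to bound the number of Sylow-trivial modules.

\medskip
Let $D$ be a complement to $S$ in $N_H(S)$. It centralizes $E/(E\cap L)$, so
it centralizes an element of $E\cap L\phi$. By the Lang--Steinberg theorem,
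all elements of order $p$ in $L\phi$ are conjugate. We may thus choose $S$
so that $\phi\in S$ and $D\le L_0$. By Lemma 1, a Sylow-trivial module is
determined by $\lambda_S|_D$, and hence by the restriction of
$\lambda_{\cyc}$ to $L_0$.

\section{Five extensions by field automorphisms}

In this section $(L,p)$ is one of the five pairs in the table, and $\phi$,
$H$ and $L_0$ are as in Lemma 4. Thus $L_0$ is ${}^2B_2(2)$,
${\rm Sp}_4(2)$, $G_2(2)$, ${}^2G_2(3)$ or ${}^2F_4(2)$, and
$[L_0:L_0']$ is $4,2,2,3$ or $2$ respectively. A Sylow $p$-subgroup of $L$
is cyclic of order $p^2$. A Sylow $p$-subgroup $P_0$ of $L_0$ has order $p$
and is self-centralizing in $L_0$, and $N_{L_0}(P_0)=P_0T$ with $T$ cyclic
of order $p-1$. Put
$$C=C_H(\phi)=L_0\times\cyc,\qquad E=P_0\times\cyc.$$
Then $C_H(E)=E$, every elementary Abelian $p$-subgroup of $H$ is conjugate
to a subgroup of $E$, and the subgroups of order $p$ in $E$ other than $P_0$
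are conjugate in $H$.

\medskip
Each character in the table is a non-exceptional end vertex of the Brauer
tree of the principal block of $L$ (see \cite{burk}, \cite{white},
\cite{shamash} and \cite{hiss}). By (B), it reduces to a simple endotrivial
$kL$-module. At most two unipotent characters share its degree, so this
module is $\phi$-stable. It therefore has a unique extension $V$ to $H$. We
must show that $V$ is endotrivial.

\medskip
Write $\End_k(V)=k\oplus M$, where $M$ consists of the endomorphisms of
trace zero. Then $M|_L$ is projective, and $M^L=0$ by Schur's Lemma. Hence
$$H^*(H,M)=0.\eqno(1)$$
Let
$$R=H^*(E,k)=\Lambda(x,v)\otimes k[z,u].$$
Here $x,v\in H^1(E,{\mathbb F}_p)$ form the basis dual to a generator of
$P_0$ and to $\phi$, and $z,u$ are their Bocksteins. For a linear form $\pi$
in $z$ and $u$, the subscript $(\pi)$ indicates that we invert all
homogeneous polynomials in $z$ and $u$ which are not divisible by $\pi$.
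We use the standard facts about support varieties in
\cite[Chapter 5]{bensonbook}. The transfer argument below is of the kind
used for modules without cohomology in \cite{benson}.

\medskip
\noindent {\bf Lemma 5:} \emph{i) The restriction map
$H^*(C,M)\to H^*(E,M)_{(z)}$ is zero.}

\noindent \emph{ii) If $V|_{\cyc}$ is endotrivial, then so is $V$.}

\medskip
\noindent {\bf Proof:} Since $M|_{P_0}$ is free, the finitely generated
$k[z,u]$-module $H^*(E,M)$ is a torsion module. So $H^*(E,M)_{(\pi)}$ is
annihilated by a power of $\pi$. Note also that transfers to $E$ from a
proper subgroup are annihilated by any linear form which restricts to zero
on that subgroup.

\medskip
i) The class $z^{p-1}$ of $P_0$ extends to $L_0$. So there is
$\xi\in H^*(C,k)$ whose restriction to $E$ is $u(z^{p-1}-u^{p-1})$. It
restricts to zero on every subgroup of order $p$ of $C$ other than $\cyc$.
Let $c\in H^*(C,M)$, and let $N$ be large. By (1) and the Mackey formula,
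$$0=\Res^H_E\Tr_C^H(\xi^Nc)=
\sum_{g\in E\backslash H/C}\Tr_{E_g}^E\Res_{E_g}\,{}^g(\xi^Nc),
\qquad E_g=E\cap{}^gC.$$
Localize at $(z)$. The terms with $\phi\notin E_g$ become zero. Suppose that
$\phi\in E_g$ and $g\notin C$. Then $g^{-1}\phi g$ lies in
$C\setminus\cyc$, so ${}^g\xi$ restricts to zero on $\cyc$. If $E_g=\cyc$,
the term is zero. If $E_g=E$, the restriction of ${}^g\xi$ lies in the ideal
$(x,z)$, so the term becomes zero because $N$ is large. Only
$\Res^C_E(\xi^Nc)$ remains, and $\Res^C_E\xi$ has been inverted.

\medskip
ii) Let $\pi$ be a linear form which is not proportional to one defined over
${\mathbb F}_p$. The group $N_H(E)/E$ acts faithfully on
${\mathbb F}_pz+{\mathbb F}_pu$ and fixes $u$. So no non-identity element of
it stabilizes $k\pi$. Let $\xi$ be the product of the forms ${}^g\pi$ with
$1\ne g\in N_H(E)/E$. Then $\pi$ does not divide $\xi$, but divides
${}^g\xi$ for each such $g$. For $c\in H^*(E,M)$, apply the Mackey formula
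to $\Tr_E^H(\xi^Nc)=0$ and localize at $(\pi)$. Again only $\xi^Nc$ remains.
Hence $H^*(E,M)_{(\pi)}=0$.

\medskip
The variety of $M|_E$ therefore contains no lines other than those belonging
to subgroups of order $p$. By hypothesis $M$ is free on all these subgroups.
So $M|_E$ is free, and $M$ is projective by Chouinard's theorem.

\medskip
\noindent {\bf Lemma 6:} \emph{If $L$ is ${\rm Sp}_4(2^5)$, $G_2(2^7)$ or
${}^2F_4(2^{13})$, then $V$ is endotrivial.}

\medskip
\noindent {\bf Proof:} Here the character in the table is the only unipotent
character of its degree, so $V$ is self-dual. Fix a non-degenerate invariant
form on $V$, which is symmetric or alternating. With the cup product, it
gives a pairing $\langle\ ,\ \rangle$ on $H^*(E,V)$ with values in $R$. We
will find a class whose pairing with itself restricts non-trivially to
$\cyc$.

\medskip
Put ${\cal O}=k[z,u]_{(z)}$. This is a graded discrete valuation ring with
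prime element $z$. Let ${\cal L}$ be the quotient of $H^*(E,V)_{(z)}$ by its
${\cal O}$-torsion. It is free over ${\cal O}$, and the pairing passes to
it, with values in $R_{(z)}$. It is non-zero, because $p\nmid\dim V$. For
$j>0$ the group $H^j(P_0,V)$ is $1$-dimensional. The spectral sequence of
the normal subgroup $P_0$ of $E$ therefore gives
$\dim H^n(E,V)\le n+\dim V$. As $z$ and $u$ have degree $2$, it follows that
$${\rm rank}_{\cal O}\,{\cal L}\le4.\eqno(2)$$

\medskip
\noindent \emph{Step 1. There are homogeneous ${\cal O}$-linear operators
$\beta$ and $\iota$ on ${\cal L}$ such that}
$$\beta x+x\beta=z,\qquad \iota v+v\iota=1,\qquad \iota x+x\iota=0.\eqno(3)$$

The group $H$ acts on $V$ with determinant $1$. The obstruction to lifting
$V$ to the Witt vectors of length $2$ thus lies in $H^2(H,M)=0$. Let $\beta$
be the Bockstein operator of a lift. Its stated properties follow from the
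Leibniz rule.

\medskip
The endomorphism $\phi-1$ of $V$ belongs to $H^0(C,M)$. By Lemma 5 i), there
is a homogeneous $\zeta\in k[z,u]$, not divisible by $z$, such that
$\zeta(\phi-1)=0$ in $H^*(E,\End_k(V))$. Let
$\Gamma=\langle\tau\rangle\times E$, where $\tau$ has infinite order. Let
$\rho_0,\rho_1:\Gamma\to E$ be the identity on $E$, with $\rho_0(\tau)=1$
and $\rho_1(\tau)=\phi$. The $k\Gamma$-module
$W=\Hom_k(\rho_1^*V,\rho_0^*V)$ restricts to $E$ as $\End_k(V)$, and $\tau$
acts on it by composition with $\phi^{-1}$. So $\tau$ fixes
$\zeta\cdot{\rm id}_V\in H^*(E,W)$. By the Wang sequence, this class is the
restriction of a class $\theta\in H^*(\Gamma,W)$ of the same even degree.

\medskip
Let $\epsilon\in H^1(\langle\tau\rangle,k)$ be dual to $\tau$. Then
$H^*(\Gamma,\rho_0^*V)=\Lambda(\epsilon)\otimes H^*(E,V)$, and we define
$\iota'$ on $H^*(E,V)$ by
$$\theta\cdot\rho_1^*(f)=\zeta f+\epsilon\,\iota'(f).$$
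Replacing $f$ by $rf$, for $r\in R$, multiplies the left side by
$\rho_1^*(r)$. Now $\rho_1^*$ fixes $x$, $z$ and $u$, and sends $v$ to
$v+\epsilon$. So $\iota=\zeta^{-1}\iota'$ is ${\cal O}$-linear and satisfies
(3).

\medskip
\noindent \emph{Step 2. Every homogeneous $R_{(z)}$-linear map
${\cal L}\to R_{(z)}$ has the form $\langle g,-\rangle$ with
$g\in{\cal L}$.}

\medskip
For each finite-dimensional $kE$-module $U$, the cup product identifies the
cochain complex $C^*(E,U^*)$ with the derived dual of $C^*(E,U)$ over the
cochain algebra $C^*(E,k)$. This is clear for $U=k$, and follows in general
by induction on the dimension. So there is a universal coefficient spectral
sequence
$${\rm Ext}^i_R(H^*(E,V),R)\Longrightarrow H^*(E,V^*)\cong H^*(E,V),$$
whose edge map is given by our pairing. Taking the coefficient of $vx$ makes
$R$ a Frobenius algebra over $k[z,u]$. Hence the groups on the left agree,
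up to a shift, with ${\rm Ext}^i_{k[z,u]}(H^*(E,V),k[z,u])$. These vanish for
$i>2$ and are finite-dimensional for $i=2$. The edge map to
$\Hom_R(H^*(E,V),R)$ is thus onto in all large degrees. Since $u$ is a unit
of ${\cal O}$, it is onto after localization.

\medskip
\noindent \emph{Step 3. There is a $T$-eigenvector $f_0\in H^n(E,V)$, for
some $n$, with eigencharacter of order at most $2$, such that
$\langle f_0,f_0\rangle$ restricts to a non-zero multiple of $u^n$ on
$\cyc$.}

\medskip
Choose a homogeneous $w\in{\cal L}\setminus z{\cal L}$ with $xw=vw=0$, and
put $f=\beta\iota w$. By (3) we have $v\iota w=w$ and $x\iota w=0$. So
$xf=z\iota w$, and
$$vxf=zw\ne0.\eqno(4)$$
Every non-zero homogeneous ideal of $R_{(z)}[z^{-1}]$ contains $vx$. So $f$
generates a free module over this ring, and by (2) that module is the whole
of ${\cal L}[z^{-1}]$.

\medskip
Some homogeneous ${\cal O}$-linear map ${\cal L}\to{\cal O}$ sends $w$ to
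$1$. By the Frobenius property, it is the $vx$-coefficient of an
$R_{(z)}$-linear map to $R_{(z)}$. The latter sends $w$ to $vx$, since
$xw=vw=0$. Step 2 now gives $g\in{\cal L}$ with $\langle g,w\rangle=vx$.
Let $B:{\cal L}\times{\cal L}\to{\cal O}$ be the pairing reduced modulo
$(x,v)$. By (4), $vx\langle g,f\rangle=z\,vx$, so $B(g,f)=z$.

\medskip
As $f$ generates ${\cal L}[z^{-1}]$, the quotient of ${\cal L}$ by the
radical of $B$ is free of rank $1$ over ${\cal O}$. The homogeneous
$T$-eigenvectors span $H^*(E,V)$, so one of them, say $f_0$, generates this
quotient. Then $B(f_0,f_0)$ divides $z$ in ${\cal O}$. Its $z$-adic
valuation $\delta$ is therefore $0$ or $1$. The group $T$ fixes $u$ and acts
on $z$ by a faithful character $\omega$. If $\nu$ is the eigencharacter of
$f_0$, then $\nu^2=\omega^\delta$. But $\omega$ is not a square, as $|T|$ is
even. Hence $\delta=0$ and $\nu^2=1$, as required.

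\medskip
\noindent \emph{Step 4. The module $V|_{\cyc}$ is endotrivial.}

\medskip
The linear character of order $2$ of $L_0$ is non-trivial on $T$, by a
Frattini argument. So $\nu$ extends to a character $\mu$ of $C$ with
$\mu^2=1$. The $kC$-module $V'=V\otimes\mu$ has the same restriction to $E$,
the same invariant form and the same endomorphism module as $V$. Regarded as
an element of $H^n(E,V')$, the class $f_0$ is fixed by $N_C(E)=ET$.

\medskip
Put $f_1=\Tr_E^C(f_0)$. Distinct $C$-conjugates of $E$ meet in $\cyc$, and
$z$ annihilates transfers from $\cyc$. So the Mackey formula gives
$z\,\Res^C_Ef_1=(p-1)zf_0=-zf_0$. Since $z$ is not a zero divisor in $R$,
the class $\langle f_1,f_1\rangle$ restricts to $\langle f_0,f_0\rangle$.

\medskip
Consider the image in the Tate cohomology of $\cyc$ of
$$f_1\cup f_1\in H^{2n}(C,V'\otimes V')=H^{2n}(C,k)\oplus H^{2n}(C,M).$$
Its second component vanishes by Lemma 5 i), because homogeneous polynomials
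not divisible by $z$ become invertible there. Its first component is a
non-zero multiple of $u^n\cdot{\rm id}_V$, by Step 3. Thus in the stable
category of $k\cyc$, the composite $V\to\Omega^{-n}k\to\Omega^{-2n}V$ defined
by $f_1$ is an isomorphism. So $V|_{\cyc}$ is stably isomorphic to
$\Omega^{-n}k$. Lemma 5 ii) completes the proof.

\medskip
The four remaining modules are not self-dual, and we treat them by
restriction to a Borel subgroup. The method is that of the Glauberman
correspondence. We also regard the Tate cohomology of $\cyc$ as a module for
$L_0$, as in \cite{tv}.

\medskip
\noindent {\bf Lemma 7:} \emph{If $L$ is ${}^2B_2(2^5)$ or ${}^2G_2(3^7)$,
then $V$ is endotrivial.}

\medskip
\noindent {\bf Proof:} We have $\dim V\equiv-1\pmod p$. By Lemma 5 ii), it
suffices to show that $\phi$ has exactly one Jordan block of size less than
$p$ on $V$. We call such blocks short.

\medskip
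Let $r$ be the defining characteristic, and let $Q$ be the unipotent radical
of a $\phi$-stable Borel subgroup of $L$. Put $Y=1$, $m=4$, $t=31$ in the
Suzuki case, and $Y=Z(Q)$, $m=27$, $t=1093$ in the Ree case. We use the
following facts from \cite{suzuki}, \cite{ward} and \cite{landmich}. The
group $\bar Q=Q/Y$ has order $q^2$, its derived group is central of order
$q$, and its non-linear irreducible characters have degree $m$. The orbits
of the Borel subgroup on the non-trivial characters of $\bar Q'$ have length
$t$. In the Suzuki case our character has the value $-4$ on
$Q'\setminus\{1\}$. In the Ree case it has the value $-(q+m)/2$ on
$Y\setminus\{1\}$, and real part $-m/2$ on $Q'\setminus Y$.

\medskip
These values show that $W=V^Y$ has dimension $mt$ and that $W^{\bar Q'}=0$.
So $W$ is the sum of $t$ weight spaces for $\bar Q'$, each a simple
$k\bar Q$-module. Now $\phi$ fixes just $r-1\le2$ non-trivial characters of
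$\bar Q'$, and $t\equiv1\pmod p$. Hence $\phi$ stabilizes exactly one of the
weight spaces, say $W_1$, and the sum of the others is free over $k\cyc$.

\medskip
The algebra $\End_k(W_1)$ is a $\phi$-stable direct factor of $k\bar Q$. The
stable endomorphism ring of $W_1|_{\cyc}$ is therefore a direct factor of
$\hat H^0(\cyc,k\bar Q)=kC_{\bar Q}(\phi)$. This is commutative, since
$|C_{\bar Q}(\phi)|=r^2$. There are non-zero stable maps between any two
short blocks, and $p\nmid m$. So $W_1$, and hence $W$, has exactly one short
block. This settles the Suzuki case, where $W=V$.

\medskip
In the Ree case, consider the $kL_0$-module $J=\hat H^0(\cyc,V)$. Its
dimension is the number of short blocks of $V$. The group $Y_0=C_Y(\phi)$
has order $3$ and lies in $L_0'\cong L_2(8)$. As $\phi$ fixes no non-trivial
character of $Y/Y_0$, we have
$$J^{Y_0}=\hat H^0(\cyc,V^{Y_0})=\hat H^0(\cyc,W)\cong k.$$
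The simple modules of $L_2(8)$ in characteristic $7$ have dimensions $1$,
$7$ and $8$. The fixed space of $Y_0$ is non-zero on each, and has dimension
$2$ on the last. So $J$ is simple of dimension $1$ or $7$. The images of the
spaces $V^{\cyc}\cap(\phi-1)^iV$ form an $L_0$-invariant filtration of $J$,
whose factors count the short blocks of each size. Hence all short blocks
have the same size. Since $7\nmid\dim V$, there cannot be seven of them, and
$\dim J=1$.

\section{Proof of the main theorem}

\noindent {\bf Theorem:} \emph{Let $G$ be a finite group of $p$-rank at least
$2$, let $K=O^{p'}(G)$, and let $V$ be a faithful simple $kG$-module. Then
$V$ is endotrivial if and only if one of the following holds.}

\medskip
\noindent \emph{i) $A=O_{p'}(G)$ is Abelian, $C_G(A)=A$, and $V$ is induced
from a $1$-dimensional module of a strongly $p$-embedded subgroup.}

\medskip
\noindent \emph{ii) $K$ is one of the quasi-simple groups of $p$-rank $2$ in
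parts a)--d) of (C), and $V|_K$ is simple and endotrivial.}

\medskip
\noindent \emph{iii) $p=5$, $K={\rm Sp}_8(2)$, and $V|_K$ is the reduction of
the character of degree $51$.}

\medskip
\noindent \emph{iv) $p=2$, $K=3.M_{10}$, and $V$ restricts to a simple module
of dimension $9$ for $K'=3.A_6$.}

\medskip
\noindent \emph{v) $K=L\rtimes\cyc$, where $(L,p)$ is one of the five pairs in
the table and $\phi$ is a field automorphism of order $p$, and $V|_L$ is the
reduction of a character listed there.}

\medskip
\noindent \emph{Every possibility in iii)--v) occurs with $G=K$. In cases
ii)--v), the $p$-rank of $G$ is exactly $2$.}

\medskip
\noindent {\bf Proof:} Endotriviality can be tested on a Sylow $p$-subgroup,
and indeed on the elementary Abelian $p$-subgroups. It follows from the
Mackey formula in case i), and is immediate in case ii). Lemma 3 gives case
iii), and Lemmas 6 and 7 give case v). In case iv), all involutions of $K$
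lie in $3.A_6$, whose simple modules of dimension $9$ are endotrivial
\cite[Theorem 6.7]{lms}. Each of these modules is determined by its central
character, so extends to $3.M_{10}$. This proves sufficiency and the last
two assertions.

\medskip
Suppose that $V$ is endotrivial and that i) does not hold. Let $L$ be as in
(A). Then $G/LZ(G)$ embeds in ${\rm Out}(L)$, and $G$ stabilizes $V|_L$ and
centralizes $Z(L)$. If $p$ does not divide $[G:LZ(G)]$, then $K=L$.

\medskip
Assume first that the Sylow $p$-subgroups of $L$ are not cyclic, so that (C)
applies. Consider case e). If $L$ is a quotient of the simply connected
group, then Lemma 3 gives iii), since ${\rm Out}({\rm Sp}_8(2))=1$. Otherwise
$L$ is an exceptional cover of ${\rm Sp}_6(2)$, $O_7(3)$ or $O_8^+(2)$. The
conditions on $p$ then leave only $2.O_8^+(2)$ with $p=5$. As recorded in
the proof of the main theorem of \cite{rob}, this group has no non-trivial
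simple module of dimension $\pm1$ modulo $25$.

\medskip
In cases a)--d), either ii) holds or $p$ divides $[G:LZ(G)]$, so assume the
latter. In cases c) and d), ${\rm Out}(L)$ is a $2$-group, a contradiction.
The same is true for the covers of $L_3(4)$ in b), because an outer
automorphism of order $3$ acts without non-trivial fixed points on the
$2$-part of the Schur multiplier.

\medskip
Let $L=U_3(q)$ be as in b). Then $q$ is not a cube, so $G$ has a subgroup
${\rm PGU}_3(q)$ containing $L$, with Sylow $3$-subgroups of order $27$. By
(B), this subgroup has a non-linear irreducible character of degree $\pm1$
modulo $27$. Its only non-linear degrees prime to $3$ are $q^2-q$ and $q^3$.
The first is $2$ modulo $9$ and the second is $8$ or $17$ modulo $27$, a
contradiction.

\medskip
Let $p=2$. If $L=L_2(q)$ with $q\equiv3\pmod4$, the only involution of
${\rm Out}(L)$ is diagonal. It interchanges the two simple modules of
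dimension $(q-1)/2$, which is not allowed. So $L=3.A_6$. Since $G$
centralizes $Z(L)$, we have $G/Z(G)\cong M_{10}$ by \cite{atlas}. The group
$M_{10}$ fuses the two classes of elements of order $5$, which are
distinguished by the Brauer characters of degree $3$. Hence $\dim V=9$. As
$G/L$ is Abelian, $[K:L]=2$, and iv) holds.

\medskip
Now assume that $L$ has cyclic Sylow $p$-subgroups. Then $p$ is odd and
divides $[G:LZ(G)]$. We use the description of outer automorphism groups and
Schur multipliers in \cite[2.5.12 and 6.1]{gls}. The group $L/Z(L)$ is of Lie
type. Its characteristic is not $p$, since it would then be $L_2(p)$. A
simple group with a diagonal outer automorphism of order $p$ has non-cyclic
Sylow $p$-subgroups, and so do $D_4(q)$ and ${}^3D_4(q)$ when $p=3$. So, up to
conjugacy in the automorphism group, some element $\phi\in G$ of order $p$
induces a standard field automorphism. The only group with both an
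exceptional multiplier and a field automorphism of odd prime order is
${}^2B_2(8)$, whose order is prime to $3$. Hence $L\cyc$ is a quotient, by a
normal $p'$-subgroup, of a group $H$ as in Lemma 4.

\medskip
Since $V$ gives a non-trivial simple endotrivial $kH$-module, Lemma 4 shows
that $L_0$ is not perfect. So $L_0$ is one of
$${\rm SL}_2(2),\ {\rm SL}_2(3),\ {\rm SU}_3(2),\ {}^2B_2(2),\
{\rm Sp}_4(2),\ G_2(2),\ {}^2G_2(3),\ {}^2F_4(2).$$
Its Sylow $p$-subgroups are cyclic. They are non-trivial, because $\phi$
normalizes a Sylow $p$-subgroup of $L$. Therefore $(L,p)$ is either
$(L_2(8),3)$ or one of the pairs in the table.

\medskip
In each case $|H|_p=p^3$. By (B), $V|_L$ is the reduction of an irreducible
character of degree $\pm1$ modulo $p^3$. The non-linear degrees of $L_2(8)$
are $7,8,9$, so this group is excluded. Those of ${}^2B_2(32)$ are
$124,775,1024,1025,1271$, and only $124$ qualifies. For the other four
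groups, Lemmas 6 and 7 supply $[L_0:L_0']-1$ non-trivial simple endotrivial
$kH$-modules, and by Lemma 4 there are no more. Finally, ${\rm Out}(L)$ is
cyclic of order $p$ or $2p$. So $G/L$ is Abelian, $K=L\cyc$, and v) holds.

\section{Concluding remarks}

The kernel of a simple endotrivial module of dimension greater than $1$ is a
$p'$-group. Also, the Sylow $p$-subgroups of the sporadic groups are cyclic
for $p\ge17$. The Theorem therefore has the following consequence, in which
faithfulness is not assumed.

\medskip
\noindent {\bf Corollary:} \emph{Let $G$ have $p$-rank at least $2$. Let $V$ be
a simple endotrivial $kG$-module which is neither $1$-dimensional nor induced
from a $1$-dimensional module of a strongly $p$-embedded subgroup. Then $G$
has $p$-rank exactly $2$. If $p\ge17$, then $O^{p'}(G/\ker V)$ is $A_n$ or its
double cover, with $2p\le n<3p$.}

\medskip
The group ${}^2F_4(2^{13}){:}13$ shows that the bound $17$ cannot be lowered.
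The exceptional behaviour of $3.M_{10}$ among groups with semidihedral Sylow
$2$-subgroups was found by Koshitani and Lassueur \cite{kl}. We do not claim
the modules in cases iii) and iv) as new; the point in those cases is that
there are no others.

\medskip
The modules in case ii) are described in \cite{lms}, \cite{lm} and
\cite[Section 5.2]{craven}. The description is complete except for the
finitely many sporadic candidates in \cite[Table 3]{craven}. These include,
for $p=7$, the modules of dimension $27000$ for the Thompson group and two
characters of the Baby Monster. We have not decided those candidates. By the
Theorem, they are all that separates the present result from a complete list
for every finite group of $p$-rank at least $2$.

\end{document}
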